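\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}
\title{Fractal Tilings that Fill Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An attractor with nonempty interior of an invertible iterated function system (IFS) gives one tiling for each infinite word. For a weakly separated IFS we determine exactly which words tile the whole space, and the Hausdorff dimension of the set of words that do not. The same is done for every contractive IFS when the tiling is required to be locally finite. Without that requirement no Borel criterion exists, even for similitudes of the line or for a non-overlapping IFS whose attractor is a box.
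\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the question of when a tiling generated by an iterated function system (IFS) fills space. Given an attractor $A$ of an invertible IFS and an infinite word $\theta$, Barnsley and Vince \cite{BV} construct a tiling $T_\theta$ whose support is a blow-up of $A$ in the sense of Strichartz \cite{St}. Their main result is that, if $A$ has nonempty interior, then $T_\theta$ covers the basin of $A$ for every \emph{full} word $\theta$, and almost surely for a random word. The result on full words is restated for point-fibred attractors in \cite{BV2}, and the construction is developed further in \cite{BB,BBV,BW,BV3}. The conditions for covering that we know of in this generality are only sufficient. More is known for substitution tilings of finite local complexity. Julien and Savinien \cite{JS} describe the borders of infinite supertiles combinatorially when the tiles are cell complexes, and Schmieding and Trevi\~no \cite{ST} study the paths that fail to tile space by counting boundary tiles.

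We give a necessary and sufficient condition and find the exact size of the set of exceptional words. We then show how far such results can go: for a general contractive IFS the set of words that tile space need not even be Borel.

Section~\ref{sec:def} contains the definitions, including that of an \emph{exhaustive} word, one for which each compact subset of the basin is covered at a finite stage. Section~\ref{sec:gen} treats an arbitrary attractor with nonempty interior. Theorem~\ref{thm:gen} gives the exact dimension of the set of non-exhaustive words and the exact exponential rate at which a random tiling covers a compact set. No contractivity or separation is assumed for this. The theorem also characterizes the exhaustive words of every contractive IFS. In Section~\ref{sec:wsc} the IFS is weakly separated, a class that includes all non-overlapping systems of similitudes and all digit and crystallographic tiles. Theorem~\ref{thm:wsc} states that $T_\theta$ then tiles the space if and only if no tail of $\theta$ lies in a subshift determined by $\partial A$. For non-overlapping similitudes the exceptional set has the same dimension as $\partial A$.

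One would like this criterion to hold for every contractive IFS. Sections~\ref{sec:line} and \ref{sec:box} show that neither it nor any other Borel criterion does. Theorem~\ref{thm:line} gives similitudes of $\R$ with a non-Borel exceptional set. Theorem~\ref{thm:box} states that, on a subalphabet, every completely shift-invariant analytic set is the exceptional set of a non-overlapping contractive IFS on $\R^3$. Section~\ref{sec:npf} shows that the covering theorems of \cite{BV} can fail when the attractor is not point-fibred. For point-fibred attractors they follow from Theorem~\ref{thm:gen}.

\section{Attractors, Tilings, and Boundary Words}\label{sec:def}

Throughout, $F=(\X;f_1,\dots,f_N)$ is an \textbf{invertible IFS}: each $f_i$ is a homeomorphism of a complete metric space $\X$. Write $F(C)=\bigcup_i f_i(C)$. A nonempty compact set $A=F(A)$ is an \textbf{attractor} if $F^k(C)\to A$ in the Hausdorff metric for all nonempty compact $C$ in some open neighborhood of $A$. The largest such neighborhood is the \textbf{basin} $B$. The attractor is \textbf{point-fibred} if, for each infinite word $\omega$, the sets $f_{\omega_1}\circ\cdots\circ f_{\omega_k}(C)$ converge to a point $\pi(\omega)$ independent of the nonempty compact set $C\subset B$. The IFS is \textbf{contractive} if the $f_i$ are contractions in an equivalent metric. In that case $A$ is point-fibred and $B=\X$.

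We always assume that the interior $A^\circ$ is nonempty. We also assume that $\partial A\neq\emptyset$, since otherwise $F^k(C)\subset A$ for large $k$ and there are no exceptional words.

Let $[N]=\{1,\dots,N\}$, let $S$ be the shift on $[N]^\infty$, and let $\theta|n=\theta_1\cdots\theta_n$. For a finite word $w=w_1\cdots w_n$ and for $\theta\in[N]^\infty$ put
\[
g_w=f_{w_n}\circ\cdots\circ f_{w_1},\qquad A_n=g_{\theta|n}^{-1}(A),\qquad B(\theta)=\bigcup_{n\ge0}A_n .
\]
The sets $A_n$ increase. If $A$ is \textbf{non-overlapping}, meaning that the sets $f_i(A)$ have disjoint interiors, the tiling of \cite{BV} is
\[
T_\theta=\bigcup_n T_{\theta,n},\qquad T_{\theta,n}=\{g_{\theta|n}^{-1}\circ g_w(A): w\in[N]^n\}.
\]
In the overlapping case the tiles depend on a mask. In both cases their union is $B(\theta)$, so masks will play no role here. Note that $x\in B(\theta)$ if and only if the \textbf{orbit} $x_n=g_{\theta|n}(x)$ enters $A$.

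\begin{definition}
A word $\theta$ is \textbf{covering} if $B\subset B(\theta)$. It is \textbf{exhaustive} if each compact subset of $B$ lies in some $A_n$. Let $E$ be the set of words that are not covering, and $E^*\supset E$ the set of words that are not exhaustive.
\end{definition}

\begin{prop}\label{prop:basic}\hfill
\begin{enumerate}
\item The basin is locally compact and separable.
\item A word is exhaustive if and only if $B\subset\bigcup_n A_n^\circ$. If $A$ is non-overlapping, this holds if and only if $T_\theta$ covers $B$ and each compact subset of $B$ meets only finitely many tiles.
\item The set $E$ is analytic. If $B=\X$, then $S^{-1}E=E$.
\end{enumerate}
\end{prop}

\begin{proof}
If $x\in B$, then $F^k(\{x\})\to A$, so $g_w(x)\in A^\circ$ for some $w$. Thus the open set $B$ is covered by the countably many open sets $g_w^{-1}(A^\circ)$, each locally compact and separable. This gives (1) and the first assertion of (2).

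Since $f_i(A^\circ)\subset A^\circ$ and $F^k(\{x\})\to A$ for $x\in A^\circ$, the attractor is the closure of its interior, and hence so is each tile. A tile that meets $A_n^\circ$ therefore overlaps a tile of $T_{\theta,n}$, and so belongs to $T_{\theta,n}$. Conversely, any finite set of tiles lies in a single $T_{\theta,n}$. This proves (2).

The set $E$ is the projection of $\{(\theta,x): g_{\theta|n}(x)\notin A\text{ for all }n\}$, a $G_\delta$ subset of the Polish space $[N]^\infty\times B$. The last assertion follows from $B(\theta)=f_{\theta_1}^{-1}(B(S\theta))$.
\end{proof}

\begin{definition}
A finite word $w$ is an \textbf{interior word} if $g_w(A)\subset A^\circ$, and a \textbf{boundary word} otherwise. The \textbf{boundary shift} $Y$ is the set of infinite words with no interior subword.
\end{definition}

Let $\mathcal L_n$ be the set of boundary words of length $n$. It is nonempty because $F^n(A)=A$. For a positive vector $q=(q_1,\dots,q_N)$ write $q_w=q_{w_1}\cdots q_{w_n}$ and $Z_n(q)=\sum_{w\in\mathcal L_n}q_w$. A subword of a boundary word is a boundary word, so $Z_n(q)$ is submultiplicative and
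\[
\rho(q):=\lim_{n\to\infty}Z_n(q)^{1/n}=\inf_n Z_n(q)^{1/n}
\]
exists. Fix weights $r_1,\dots,r_N\in(0,1)$, with minimum $r_{\min}$. Give $[N]^\infty$ the metric in which the distance between distinct words is $r_w$, where $w$ is their longest common prefix. The function $t\mapsto\rho(r_1^t,\dots,r_N^t)$ is continuous, is at least $1$ at $t=0$, and decreases strictly to $0$. So there is a unique $s\ge0$ with
\begin{equation}\label{eq:s}
\rho(r_1^s,\dots,r_N^s)=1 .
\end{equation}

\section{Tilings from an Arbitrary IFS}\label{sec:gen}

Hausdorff and packing dimension are denoted by $\dim_H$ and $\dim_P$.

\begin{theorem}\label{thm:gen}
Let $A$ be an attractor, with nonempty interior, of an invertible IFS. Let $K\subset B$ be any compact set with $A\subset K^\circ$.
\begin{enumerate}
\item If every tail $S^m\theta$ has a prefix $w$ with $g_w(K)\subset A$, then $\theta$ is exhaustive. The converse holds if $B=\X$, in particular if $F$ is contractive.
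\item For every positive vector $q$,
\[
\lim_{n\to\infty}\Big(\sum_{|w|=n,\ g_w(K)\not\subset A}q_w\Big)^{1/n}=\rho(q).
\]
\item $Y\subset E^*$, and $\dim_H E^*=\dim_P E^*=s$.
\item If there is no interior word, then no word is exhaustive. If $v$ is an interior word, then every word in which $v$ occurs infinitely often is exhaustive, $\rho(q)<1$ for every positive probability vector $q$, and $s<\dim_H[N]^\infty$.
\end{enumerate}
\end{theorem}

If the letters of $\theta$ are independent with law $q$, the sum in (2) is the probability that $A_n$ fails to contain $K$. The lower bound in (3) uses the standard argument for the dimension of a subshift; see \cite{Fu,Fa}.

\begin{proof}
For statement (1), let $C\subset B$ be compact and choose $m$ with $F^m(C)\subset K$. If $w$ is a prefix of $S^m\theta$ with $g_w(K)\subset A$, then $C\subset A_{m+|w|}$. Conversely, if $B=\X$ and $\theta$ is exhaustive, the compact set $g_{\theta|m}^{-1}(K)$ lies in $A_n$ for some $n>m$, and we take $w=\theta_{m+1}\cdots\theta_n$.

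For statement (2), call the sum $Z'_n$. If $g_w(K)\subset A$, then $g_w(A)\subset g_w(K^\circ)\subset A^\circ$. Hence $Z'_n\ge Z_n(q)$. Now fix $k$. There are finitely many interior words of length $k$, so there is an open set $V\supset A$ that each of them maps into $A$. Choose $m$ with $F^j(K)\subset V$ for all $j\ge m$. Cut a word $w$ of length $n\geq m$ into a prefix of length $m$, blocks of length $k$, and a remainder shorter than $k$. If one of the blocks is interior, then $g_w(K)\subset A$. Therefore
\[
Z'_n\le c\,Z_k(q)^{\lfloor (n-m)/k\rfloor}
\]
with $c$ independent of $n$. Take $n$th roots, let $n\to\infty$, and then let $k\to\infty$.

For statement (3), let $\theta\in Y$. The compact sets $A\setminus A_n^\circ$ are nonempty and decreasing. They have a common point, so $\theta\in E^*$ by Proposition~\ref{prop:basic}.

Let $t>\dim_H Y$. Since $Y$ is compact, it is covered by finitely many cylinders, given by nonempty words $u_1,\dots,u_p$ with $\sum_j r_{u_j}^t<1$. By K\"onig's lemma there is an $\ell$ such that every boundary word of length at least $\ell$ begins with some $u_j$. Every boundary word is thus a concatenation of words $u_j$ followed by a word shorter than $\ell$. So the sum of $r_w^t$ over all boundary words is finite, which gives $t\ge s$. Hence $\dim_H E^*\ge\dim_H Y\ge s$.

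Now let $t>s$. By (2), the sum of $r_w^t$ over all finite words $w$ with $g_w(K)\not\subset A$ is finite. The number of such words with $r_{\min}\delta<r_w\le\delta$ is therefore $O(\delta^{-t})$. Their cylinders cover the set
\[
E_K=\{\theta: K\not\subset A_n\text{ for all }n\},
\]
so $E_K$ has upper box dimension at most $s$. By Proposition~\ref{prop:basic}(1), $E^*$ is a countable union of sets of the form $E_K$. Hence $\dim_P E^*\le s$.

For statement (4), if there is no interior word then $Y=[N]^\infty$, and (3) applies. Let $v$ be interior and let $C\subset B$ be compact. For all large $j$ we have $F^j(C)\subset g_v^{-1}(A^\circ)$, so any sufficiently late occurrence of $v$ in $\theta$ puts $C$ inside some $A_n$. Finally, $\rho(q)\le(1-q_v)^{1/|v|}<1$ for a probability vector $q$. Taking $q_i=r_i^D$, where $D=\dim_H[N]^\infty$ solves $\sum_i r_i^D=1$, gives $s<D$.
\end{proof}

In \cite{BV}, $\theta$ is called \textbf{full} if there is a compact set $A'\subset A^\circ$ such that every tail of $\theta$ has a subword $w$ with $g_w(A)\subset A'$. It is \textbf{random} if each letter takes each value with probability at least some fixed $p>0$, whatever the earlier letters.

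\begin{cor}\label{cor:pf}
If $A$ is point-fibred, then every full word is exhaustive, a random word is almost surely exhaustive, and $\dim_P E\le s<\dim_H[N]^\infty$.
\end{cor}

\begin{proof}
If $\pi(\omega)\in A^\circ$, then $\omega_k\cdots\omega_1$ is an interior word for large $k$. A random word almost surely contains it infinitely often. By \cite[Theorem 3.7]{BV}, for a full word $\theta$ there is such an $\omega$ for which every $\omega_k\cdots\omega_1$ occurs infinitely often in $\theta$. Now apply Theorem~\ref{thm:gen}.
\end{proof}

\begin{example}
(Convex attractors) Let $F$ be a contractive affine IFS on $\R^d$ with convex attractor, as in the fold out and affine triangular tilings of \cite{BV}. Each $A_n$ is convex, and each compact set lies in the convex hull of finitely many points. Hence $E=E^*$. Theorem~\ref{thm:gen} then characterizes the covering words and gives $\dim_H E=s$.
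\end{example}

\section{Tilings from a Weakly Separated IFS}\label{sec:wsc}

Under a separation condition, covering words are exhaustive and the neighborhood $K$ can be removed from the criterion. For a finite word $u$ let
\[
\mathcal N(u)=\{g_u^{-1}\circ g_v:\ r_{\min}r_u<r_v\le r_u\},
\]
regarded as a set of maps.

\begin{definition}
The IFS is \textbf{weakly separated} if, for some choice of the weights $r_i$ and for every compact $C\subset\X$,
\[
\sup_u\ \#\{h\in\mathcal N(u): h(A)\cap C\ne\emptyset\}<\infty .
\]
\end{definition}

For similitudes of $\R^d$ with ratios $r_i$, this follows from the weak separation property of Lau and Ngai \cite{LN,Ze}. That property bounds, uniformly in $\delta$, the number of distinct maps $g_v$ with $r_{\min}\delta<r_v\le\delta$ for which $g_v(A)$ meets a given ball of radius $\delta$. It holds under the open set condition, and so whenever $A$ is non-overlapping.

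The definition also covers the maps $f_i=L^{-1}\circ d_i$, where $L$ is linear and expanding, the $d_i$ are any elements of a crystallographic group $\Gamma$, and $L\Gamma L^{-1}\subset\Gamma$. Indeed, with equal weights $\mathcal N(u)\subset\Gamma$.

\begin{theorem}\label{thm:wsc}
Let $F$ be a contractive, weakly separated, invertible IFS on a connected space $\X$, whose attractor has nonempty interior. The following are equivalent.
\begin{enumerate}
\item $T_\theta$ tiles $\X$, that is, $B(\theta)=\X$.
\item $\theta$ is exhaustive.
\item Every tail of $\theta$ contains an interior word.
\end{enumerate}
Consequently $E=\bigcup_{m\ge0}S^{-m}Y$ and $\dim_H E=\dim_P E=s$. If $F$ consists of similitudes of $\R^d$ with ratios $r_i$ and $A$ is non-overlapping, then
\[
\dim_H E=\dim_H\partial A .
\]
\end{theorem}

\begin{proof}
We first show that $A_n\cap C$ is eventually constant for each compact $C$. Under the open set condition this is due to Strichartz \cite{St}. Repeated use of $g_v(A)=\bigcup_i g_{iv}(A)$, stopping when the weight first becomes at most $r_u$, gives
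\[
g_u^{-1}(A)=\bigcup_{h\in\mathcal N(u)}h(A).
\]
Since $g_{ui}^{-1}\circ g_{vi}=g_u^{-1}\circ g_v$, the sets $\mathcal N(\theta|n)$ increase with $n$. The maps $h\in\mathcal N(\theta|n)$ for which $h(A)$ meets $C$ thus form an increasing sequence of sets of bounded size. This sequence is eventually constant, and so is $A_n\cap C$.

It follows that (1) implies (2). It also follows that $B(\theta)$ is closed for every $\theta$, because its intersection with each compact set is closed.

For $n>m$, the word $\theta_{m+1}\cdots\theta_n$ is interior exactly when $A_m\subset A_n^\circ$. So (2) implies (3), by Proposition~\ref{prop:basic} and the compactness of $A_m$. If (3) holds, then $B(\theta)=\bigcup_n A_n^\circ$ is open as well as closed, and connectedness gives (1).

The dimension of $E$ now comes from Theorem~\ref{thm:gen}. For the last assertion we use a theorem of Falconer \cite{Fa}. It states that, if the similitudes satisfy the open set condition and $\Sigma\subset[N]^\infty$ is nonempty and compact with $S\Sigma\subset\Sigma$, then $\dim_H\pi(\Sigma)$ is the number $t$ for which $\lim_n(\sum_w r_w^t)^{1/n}=1$. Here the sum is over the prefixes of length $n$ of members of $\Sigma$. The open set condition holds with $A^\circ$. Take $\Sigma=\pi^{-1}(\partial A)$, which is shift invariant because $f_i(A^\circ)\subset A^\circ$. Its prefixes are the reversals of the boundary words, so $t=s$ by \eqref{eq:s}.
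\end{proof}

\begin{example}
(A covering word that is not full) Let $f_a(x)=(x+a)/2$ on $\R^2$, with letters $a\in\{0,1\}^2$, so that $A=[0,1]^2$. A word is interior when neither of its two coordinate sequences is constant. Thus $T_\theta$ tiles the plane exactly when neither coordinate of $\theta$ is eventually constant. Let the first coordinate change just at the times $4^j$, and the second just at the times $2\cdot4^j$. Then $\theta$ is covering. No single interior word occurs in it infinitely often, so by the proof of Corollary~\ref{cor:pf} it is not full.
\end{example}

\begin{example}\label{ex:tri}
(An affine triangle) Condition (3) does not imply (1) for all non-overlapping affine systems. Let $A=\{x,y\ge0,\ x+y\le1\}$ and
\[
f_1=\Big(\frac12+\frac x4,\ \frac y4\Big),\qquad f_2=\Big(\frac{x+2y}8,\ \frac y4\Big),\qquad f_3=\Big(\frac{x+y}8,\ \frac{x+2y}8\Big).
\]
These map $A$ onto non-overlapping triangles in $A$. Cut the rest of $A$ into small triangles and add an affine contraction of $A$ onto each. Every word $12^k3$ is interior, because $f_2^k f_1(A)\subset A\setminus\{0\}$ and $f_3(A\setminus\{0\})\subset A^\circ$.

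Start an orbit at a point with $y<0$. The maps $f_1$ and $f_2$ keep $y$ negative, and $x/y\to2$ under iteration of $f_2$. So for large $k$ the word $12^k3$ takes the point into the open negative quadrant. Repeating this, we get a word $\theta=12^{k_1}3\,12^{k_2}3\cdots$ that satisfies (3) and has an orbit that never enters $A$.
\end{example}

\section{Tilings from Overlapping Similitudes}\label{sec:line}

The criteria above describe $G_\delta$ sets of words. Without weak separation, no Borel description of the covering words is possible in general.

\begin{theorem}\label{thm:line}
There is an IFS of contracting similitudes of $\R$, whose attractor has nonempty interior, such that $E\cap[3]^\infty$ is not Borel. In particular, $E$ is not Borel.
\end{theorem}

The overlaps will make each letter of $\theta$ run a test on the digits of the starting point of an orbit. The tests are then chosen so that a point avoids $A$ forever only if it encodes an infinite branch of a given tree.

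\subsection{The IFS}
We work in base $1000$. Put $\phi_c(x)=(x+c)/1000$ for a digit $c$, and $\val t=\sum_{k\geq1} t_k1000^{-k}$ for a digit sequence $t$. Call $2,4,6$ \emph{control} digits and $\alpha=8$, $\beta=10$ \emph{data} digits, and let $D$ be the set of these five. Let $\Gamma$ consist of
\[
\mathsf l=200,\quad \mathsf a=220,\quad \mathsf b=240,\quad \mathsf p=260,\quad \mathsf f=280,\quad \mathsf h=300 .
\]
The thirty sums in $D+\Gamma$ are distinct. Each digit is now declared to be a \emph{copy}, \emph{hole} or \emph{solid} digit. The control digits, and their sums with elements of $\Gamma$, are copy digits. The digits $\alpha$ and $\beta$ are hole digits. The remaining sums are classified by the table
\[
\begin{array}{c|cccccc}
+&\mathsf l&\mathsf a&\mathsf b&\mathsf p&\mathsf f&\mathsf h\\ \hline
\alpha&\text{copy}&\text{copy}&\text{hole}&\text{hole}&\text{solid}&\text{copy}\\
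\beta&\text{copy}&\text{hole}&\text{copy}&\text{hole}&\text{solid}&\text{copy}
\end{array}
\]
All other digits are solid, including $0$ and every odd digit.

Fix $\gamma\in\Gamma^\infty$ and $\gamma'\in\{\mathsf l,\mathsf a\}^\infty$, each containing every finite word in its alphabet. By the contraction principle there is a unique compact $A\subset[0,1]$ with
\begin{equation}\label{eq:A}
A=\bigcup_{c\text{ solid}}\phi_c([0,1])\ \cup\bigcup_{c\text{ copy}}\phi_c(A)\ \cup\ \phi_4(A-\val\gamma)\ \cup\ \phi_6(A-\val{\gamma'}).
\end{equation}
Since $A$ contains $[0,10^{-3}]$ and $[1-10^{-3},1]$, each interval $\phi_c([0,1])$ is the union of the finitely many sets $10^{-6}A+10^{-9}k$, $k\in\mathbb Z$, that it contains. So \eqref{eq:A} exhibits $A$ as the attractor of an IFS of similitudes. Number the maps so that $f_1=\phi_2$, $f_2=\phi_4$ and $f_3=\phi_6$.

Let $H=[0,1]\setminus A$. All digits above $310$ are solid, so $H\subset(0,1/3)$. Also $0<\val t<1/3$ for $t\in\Gamma^\infty$. The last two sets in \eqref{eq:A} extend beyond $\phi_4([0,1])$ and $\phi_6([0,1])$ only into the intervals of the solid digits $3$ and $5$. Hence the following rules hold for $x\in[0,1]$.
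\begin{enumerate}
\item[(R1)] If $c$ is solid, then $\phi_c(x)\notin H$. If $c$ is a hole digit and $0<x<1$, then $\phi_c(x)\in H$.
\item[(R2)] If $c\ne4,6$ is a copy digit, then $\phi_c(x)\in H$ if and only if $x\in H$.
\item[(R3)] $\phi_4(x)\in H$ if and only if both $x$ and $x+\val\gamma$ lie in $H$. The same holds for $\phi_6$ with $\gamma'$.
\end{enumerate}

Say that $u\in D^\infty$ \textbf{passes} $t\in\Gamma^\infty$ if some $u_k+t_k$ is not a copy digit, and the first such is a hole digit. A number having only copy digits lies in $A$. So (R1) and (R2) give
\begin{equation}\label{eq:pass}
\val u+\val t\in H\iff u\text{ passes }t .
\end{equation}
If the first $n$ digits of $u$ are control digits, then $u$ passes $t$ if and only if $S^nu$ passes $S^nt$.

\begin{lemma}\label{lem:digits}
Let $x\in\R$. Suppose that for every $L$ there are $t,t'\in\Gamma^\infty$, beginning with $\mathsf l^L$ and $\mathsf h^L$ respectively, such that $x+\val t$ and $x+\val{t'}$ lie in $H$. Then $x=\val u$ for some $u\in D^\infty$.
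\end{lemma}

\begin{proof}
Fix $L\geq1$. Write $x+\val t=\phi_c(z)$ and $x+\val{t'}=\phi_{c'}(z')$ with $z,z'\in[0,1]$. The digits $c,c'$ are not solid, so they are even and lie in $[2,10]\cup[202,310]$. Subtraction gives $|c'-c-100|<2$. Hence $c=\mathsf l+u_1$ and $c'=\mathsf h+u_1$ for some $u_1\in D$. Both are copy digits, so $z,z'\in H$ by (R2). With $x'=1000x-u_1$ we have $z=x'+\val{St}$ and $z'=x'+\val{St'}$. The step can thus be performed $L$ times, giving $u_1,\dots,u_L\in D$ with
\[
\Big|x-\sum_{k\le L}u_k1000^{-k}\Big|\le1000^{-L}.
\]
The lemma follows because $\{\val u:u\in D^\infty\}$ is compact.
\end{proof}

\subsection{Coding a Tree by a Word}
A \emph{tree} is a set $\cT$ of finite sequences of positive integers that is closed under taking prefixes. In the product topology, the set of trees with an infinite branch is not Borel \cite[Theorem 27.1]{Ke}. Coding branches by binary sequences in which one symbol occurs infinitely often is a classical device; see \cite[Section 27]{Ke}.

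Choose odd integers $n_1<n_2<\cdots$ such that $S^{n_j}\gamma'$ begins with $\mathsf l^j$. This is possible because each finite word occurs in $\gamma'$ at infinitely many positions of each parity; the same is true of $\gamma$. A data sequence passes $S^{n_j}\gamma'$ exactly when it has a $\beta$ at one of the infinitely many positions where $S^{n_j}\gamma'$ has an $\mathsf a$.

Define data words $w_\sigma$, for finite sequences $\sigma$ of positive integers, by
\[
w_\emptyset=\emptyset,\qquad w_{\sigma k}=w_\sigma\,\alpha^k\beta^{L(\sigma k)} .
\]
Here $L(\sigma k)\ge1$ is so large that every data sequence beginning with $w_{\sigma k}$ passes $S^{n_j}\gamma'$ for all $j\le|\sigma|+1$. For a tree $\cT$, let $P(\cT)$ be the set of finite prefixes of the sequences $w_\sigma\alpha^\infty$, $\sigma\in\cT$.

A time $n$ \emph{fits} a pair $(y,z)$ of finite words if $\gamma|n$ ends with $y$ and $S^n\gamma$ begins with $z$. Consider the following countable list of pairs:
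\begin{enumerate}
\item[(i)] $(c^L,\ c^L\mathsf{pf})$, for $c\in\{\mathsf l,\mathsf h\}$ and $L\ge0$;
\item[(ii)] $(\mathsf f^L,\ \mathsf p)$, for $L\ge1$;
\item[(iii)] $(\emptyset,\ \hat v\,\mathsf f)$, for each finite data word $v$, where $\hat v$ is obtained from $v$ by replacing $\alpha$ with $\mathsf a$ and $\beta$ with $\mathsf b$.
\end{enumerate}
By the table, a data sequence passes a sequence beginning with $\hat v\,\mathsf f$ exactly when it does not begin with $v$. Assign to each pair infinitely many even times that fit it, using no time twice.

Define $\theta=\theta(\cT)\in[3]^\infty$ as follows. Put $\theta_{n+1}=2$ if $n$ is assigned to a pair of type (i) or (ii), or to a pair of type (iii) with $v\notin P(\cT)$. Put $\theta_{n+1}=3$ if $n$ is one of the $n_j$. Otherwise put $\theta_{n+1}=1$.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The condition $v\in P(\cT)$ is open in $\cT$, so the map $\cT\mapsto\theta(\cT)$ is Borel. It suffices to show that $\theta(\cT)\in E$ if and only if $\cT$ has an infinite branch.

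Suppose that there is a branch, and let $u$ be the limit of the words $w_\sigma$ along it. All prefixes of $u$ lie in $P(\cT)$. So $u$ passes $S^n\gamma$ whenever $\theta_{n+1}=2$. By construction it also passes every $S^{n_j}\gamma'$. The point $x_0=\val u$ lies in $H$ by (R1). The $n$th point $x_n$ of its orbit has digits $2\theta_n,\dots,2\theta_1$ followed by $u$. Induction, using (R2), (R3) and \eqref{eq:pass}, shows that $x_n\in H$ for all $n$. Hence $\theta\in E$.

Conversely, let $(x_n)$ be an orbit that never enters $A$. There is an $m$ such that $x_n\in[0,1]$, and hence $x_n\in H$, for all $n\ge m$. Let $n\ge m$ and $\theta_{n+1}=2$. By (R3), $H$ contains
\[
x_n+\val\gamma=\phi_{2\theta_n+\gamma_1}\circ\cdots\circ\phi_{2\theta_{m+1}+\gamma_{n-m}}\big(x_m+\val{S^{n-m}\gamma}\big).
\]
The argument on the right lies in $[0,1]$, so (R2) gives
\begin{equation}\label{eq:back}
x_m+\val{S^{n-m}\gamma}\in H .
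\end{equation}
The same holds with $\gamma'$ when $\theta_{n+1}=3$.

Apply \eqref{eq:back} to the pairs (i) with $L\ge m$. Lemma~\ref{lem:digits} shows that $x_m=\val{u'}$ with $u'\in D^\infty$. By the pairs (ii), $u'$ passes a sequence beginning with $\mathsf f^m$, so its first $m$ digits are control digits. Therefore $u=S^mu'$ passes $S^n\gamma$ whenever $n\ge m$ and $\theta_{n+1}=2$, and it passes $S^{n_j}\gamma'$ whenever $n_j\ge m$.

For every $L\ge0$, the sequence $u$ passes a sequence beginning with $\mathsf l^L\mathsf{pf}$. So $u$ has a data digit beyond position $L$, and $u_{L+2}$ cannot be a data digit if $u_{L+1}$ is a control digit. It follows that $u$ consists only of data digits. The pairs (iii) now show that every prefix of $u$ lies in $P(\cT)$. Since $u$ passes $S^{n_j}\gamma'$ for all large $j$, it contains infinitely many $\beta$'s.

The sequence $u$ begins with $\alpha$. Suppose a prefix of $u$ contains $k$ maximal runs of $\alpha$ that are followed by $\beta$. By the definition of $P(\cT)$, their lengths form a sequence $\sigma\in\cT$, and the $k$th run of $\beta$ has length at most $L(\sigma)$. So $u$ does not end in $\beta^\infty$. It therefore has infinitely many runs of $\alpha$, and their lengths form a branch of $\cT$.
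\end{proof}

\section{Tilings from a Non-overlapping Bi-Lipschitz IFS}\label{sec:box}

By Proposition~\ref{prop:basic}, the set $E$ of a contractive IFS is analytic and satisfies $S^{-1}E=E$. On a subalphabet these are the only restrictions, even without overlaps.

\begin{theorem}\label{thm:box}
There is an integer $N_0$ with the following property. Let $M\geq2$ be even, and let $\cA\subset[M]^\infty$ be an analytic set such that, for $\theta\in[M]^\infty$, $\theta\in\cA$ if and only if $S\theta\in\cA$. Then there is an IFS of $N=M+N_0$ bi-Lipschitz contractions of $\R^3$, whose attractor is a box and is non-overlapping, such that
\begin{enumerate}
\item $E\cap[M]^\infty=\cA$;
\item $[M]^\infty\subset Y$;
\item every word in $E$ has either a tail in $\cA$ or a tail with no letter from $[M]$.
\end{enumerate}
\end{theorem}

We use the maximum norm. Let $e=(1,0)$ and
\[
G(x,z)=\big(x-z,\ \min(x,z)\big).
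\]
This is a positively homogeneous, piecewise linear homeomorphism of $\R^2$, with
\[
G^{-1}(x,z)=\big(z+\max(x,0),\ z+\max(-x,0)\big).
\]
Both maps are $2$-Lipschitz.

\begin{lemma}\label{lem:G}\hfill
\begin{enumerate}
\item Every orbit of $G$ eventually stays in the half-plane $z\le0$.
\item Let $0\le a_n\le5^{-n-1}$ for $n\geq0$, with $a_n>0$ infinitely often. Then there are points $V_n=(X_n,Z_n)$ with $V_{n+1}=G(V_n+a_ne)$, $\|V_n\|\le5^{-n}/3$ and $Z_n>0$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinate $z$ never increases under $G$. While $x>z>0$, it is constant and $x$ drops by $z$ at each step. Once $x\le z$, the next $x$ is nonpositive, and so is the $z$ after that. This proves (1).

For (2), put $V^k_k=0$ and $V^k_n=G^{-1}(V^k_{n+1})-a_ne$ for $n<k$. By downward induction, $V^k_n$ has nonnegative second coordinate and norm at most $5^{-n}/3$. A diagonal limit as $k\to\infty$ gives a solution $(V_n)$ of the recurrence with the same two properties. Suppose that $Z_m=0$. Then $Z_n=0$ for all $n\ge m$, and the recurrence gives $X_{n+1}=X_n+a_n\ge0$ for these $n$. So $(X_n)_{n>m}$ is nonnegative and nondecreasing, and it tends to $0$. This forces $a_n=0$ for all $n>m$, a contradiction.
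\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
We first encode $\cA$ in a Lipschitz function. Divide $[\frac15,\frac25]\cup[\frac35,\frac45]$ into $M$ equal intervals, and let $\phi_1,\dots,\phi_M$ be the increasing affine maps of $\R$ taking $[0,1]$ onto them. For $w\in[M]^n$ put $\phi^w=\phi_{w_n}\circ\cdots\circ\phi_{w_1}$. With $J=(\frac25,\frac35)$, the intervals $\phi^w(J)$ are pairwise disjoint and have length at most $5^{-|w|-1}$.

Since $\cA$ is analytic, there is a set $\cT$ of pairs $(u,\sigma)\in\bigcup_k[M]^k\times\N^k$, closed under taking prefixes, with the following property \cite[Section 25]{Ke}: $\theta\in\cA$ if and only if some $\xi\in\N^\infty$ has $(\theta|k,\xi|k)\in\cT$ for all $k$. List the finite sequences of positive integers without repetition as $\sigma_1,\sigma_2,\dots$, with $k_n:=|\sigma_n|\le n$. Choose nondegenerate closed intervals $I_\sigma\subset J$ such that $I_{\sigma1},I_{\sigma2},\dots$ are disjoint subsets of $I_\sigma^\circ$.

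For $w\in[M]^n$, $n\geq1$, let $W_w=\phi^w(I_{\sigma_n}^\circ)$ if $(w|k_n,\sigma_n)\in\cT$, and let $W_w=\emptyset$ otherwise. Define
\[
\psi(p)=10^{-|w|}\operatorname{dist}(p,\R\setminus W_w)\quad\text{for }p\in W_w,
\]
and $\psi=0$ elsewhere. Then $\psi$ is $1$-Lipschitz and $0\le\psi\le1/250$. We claim that, for $\theta\in[M]^\infty$,
\begin{equation}\label{eq:io}
\theta\in\cA\iff\text{for some $p\in\R$, }\ \psi(\phi^{\theta|n}(p))>0\text{ for infinitely many }n,
\end{equation}
and that $p$ can then be taken in $J$.

If $\theta\in\cA$ with witness $\xi$, take $p\in\bigcap_kI_{\xi|k}$. Then $\psi(\phi^{\theta|n}(p))>0$ whenever $\sigma_n$ is a prefix of $\xi$. Conversely, given $p$, write $\phi^{\theta|m}(p)=\phi^w(p')$ for some $m$, $w$ and $p'\in J$. Put $\theta'=w\,S^m\theta$. For infinitely many $n$ we then have $p'\in I_{\sigma_n}$ and $(\theta'|k_n,\sigma_n)\in\cT$. These $\sigma_n$ are distinct and, since their intervals share a point, they are prefixes of a single $\xi\in\N^\infty$. So $\theta'\in\cA$, and $\theta\in\cA$ by invariance. This proves \eqref{eq:io}.

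Next we define the IFS. Let $Q=[-1,1]\times[-1,0]$ and $A=[0,1]\times Q$, with coordinates $(p,x,z)$. Call the face $z=0$ the top of $A$. Let $\chi$ be the continuous function that is $1$ on $[-\frac12,\frac12]$, is $0$ outside $[-1,1]$, and is affine in between. For $i\in[M]$ put
\[
f_i(p,x,z)=\Big(\phi_i(p),\ \tfrac1{10}\,G\big(x+\psi(p)\chi(x),\,z\big)\Big).
\]
Each $f_i$ is a bi-Lipschitz homeomorphism of $\R^3$ with Lipschitz constant at most $3/5$. The map $x\mapsto x+\psi(p)\chi(x)$ takes $[-1,1]$ onto itself, so
\[
f_i(A)=\phi_i([0,1])\times\tfrac1{10}G(Q).
\]
These polyhedra do not overlap. Since $G(Q)\subset[-1,2]\times[-1,0]$, they lie in $A$ and meet $\partial A$ only in the top. Their union does not depend on $M$ or $\cA$. Let $P$ be the closure of its complement in $A$.

Choose a tetrahedron $\Delta\supset A$ with a face $\Phi$ whose relative interior contains the top of $A$. Radial scaling from an interior point of $A$ gives a bi-Lipschitz homeomorphism $\eta$ of $\R^3$ that takes $A$ onto $\Delta$ and fixes the top. Triangulate $P$. For each tetrahedron $\tau$ of the triangulation, choose an affine map $h_\tau$ taking $\Delta$ onto $\tau$, and $\Phi$ onto a face not contained in $\partial A$. The linear part of $h_\tau$ has norm $O(\operatorname{diam}\tau)$. So if the triangulation is fine enough, the maps $h_\tau\circ\eta$ are contractions. Let these be $f_{M+1},\dots,f_{M+N_0}$. Then $N_0$ is an absolute constant, and $A$ is the attractor of the IFS and is non-overlapping.

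For statement (1), let $\theta\in[M]^\infty$, and write an orbit as $(p_n,v_n)$ with $v_n\in\R^2$. Suppose that $\theta\notin\cA$. For large $n$ we have $p_n\in[0,1]$ and, by \eqref{eq:io}, $v_{n+1}=G(v_n)/10$. So $v_n\to0$, and by Lemma~\ref{lem:G}(1) the orbit enters $A$. Suppose instead that $\theta\in\cA$, and take $p_0\in J$ as in \eqref{eq:io}. Lemma~\ref{lem:G}(2) applies to $a_n=10^n\psi(p_n)$. Since $\chi(10^{-n}X_n)=1$, the points $(p_n,10^{-n}V_n)$ form an orbit, and it never enters $A$.

For statement (2), take $p\in J\setminus I_\emptyset$. Then $g_w(p,0,0)=(\phi^w(p),0,0)\in\partial A$ for every finite word $w$ in the alphabet $[M]$.

For statement (3), the convexity of $A$ shows that $f_j$ maps the top into $A^\circ$ when $j>M$. So $ij$ is an interior word whenever $i\le M<j$. By Theorem~\ref{thm:gen}(4), such subwords occur only finitely often in a word of $E$. The word therefore has a tail with no letter from $[M]$, or a tail in $E\cap[M]^\infty=\cA$.
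\end{proof}

\begin{cor}
There are non-overlapping contractive IFSs on $\R^3$ for which $E$ is not Borel. For each $\varepsilon>0$ there is also one for which, with $r_i=1/N$, we have $\dim_HE<\varepsilon$ and $\dim_HE^*>1-\varepsilon$.
\end{cor}

\begin{proof}
For the first assertion take $M=4$, and let $\cA$ be the set $E\cap[4]^\infty$ of the IFS in Theorem~\ref{thm:line}. For the second take $\cA=\emptyset$ and $M$ large. Then $\dim_HE\le\log N_0/\log N$ and $\dim_HE^*\ge\log M/\log N$.
\end{proof}

Thus $E^*$ cannot be replaced by $E$ in Theorem~\ref{thm:gen}(3). We do not know whether $E$ can fail to be Borel for an IFS that is both affine and non-overlapping.

\section{Tilings from an Attractor that is not Point-fibred}\label{sec:npf}

Theorems 3.9 and 4.3 of \cite{BV}, on random words and on full words, are stated without the point-fibred hypothesis that appears in \cite{BV2} and in Corollary~\ref{cor:pf}. The following examples show that it cannot be omitted from either.

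\begin{example}
(A full word that is not covering) Add to the IFS of Example~\ref{ex:tri} a homeomorphism $f_0$ defined as follows. Fix $o\in A^\circ$. For $b\in\partial A$ and $0\le t\le1$, let $f_0$ send $o+t(b-o)$ to $o+t^2(b-o)$. Let it move each point outside $A$ halfway to its nearest point of $A$. Every map of the new IFS reduces the distance to $A$ by a fixed factor, and the old maps are still present. So $A$ is still an attractor, with basin $\R^2$.

The map $f_0$ preserves the open negative quadrant, and its iterates shrink each compact subset of $A^\circ$ to $o$. In the construction of Example~\ref{ex:tri}, follow each block $12^{k_j}3$ by so many $0$'s that the extended block maps $A$ into a fixed closed disk in $A^\circ$ centered at $o$. The resulting word is full, and it has an orbit that never enters $A$.
\end{example}

The last example rests on a backward invariant Cantor set. The same mechanism underlies the counterexample to the deterministic chaos game in \cite{BGMS}.

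\begin{example}
(A non-overlapping attractor with no covering word) On $\R^2\times\R$ let $\nu(u,t)=|u|+|t|$, and let $A=\{\nu\le1\}$. Its equator is the circle $|u|=1$, $t=0$. Let $\kappa(u)=u$ for $|u|\le1$, and $\kappa(u)=(1+|u|)u/(2|u|)$ otherwise. For $i\in[N]$ put
\[
L_i(u,t)=\Big(\kappa(u),\ \frac{t+(2i-N-1)\max(1-|u|,0)}N\Big).
\]
The sets $L_i(A)$ are $N$ non-overlapping layers with union $A$. Outside $A$ we have $\nu\circ L_i-1\le(\nu-1)/2$.

Fix a short closed arc $J$ of the equator, and consider seven Lipschitz homeomorphisms of $A$:
\begin{enumerate}
\item[(a)] for $c=(-1,0),\,(0,-1),\,(\sqrt2,0),\,(0,\sqrt2)$, the map
\[
(u,t)\mapsto\frac{(u+(1-|u|)c,\ t)}{1-|u|+|u+(1-|u|)c|}\,;
\]
\item[(b)] for $k=1,2$, the map $(u,t)\mapsto(|u|\,b_k(u/|u|),t)$, where $b_1,b_2$ are bi-Lipschitz homeomorphisms of the circle such that $b_1^{-1}(J)$ and $b_2^{-1}(J)$ are disjoint subarcs of $J$;
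\item[(c)] the map $q\mapsto\nu(q)\,\Theta(q)/\nu(\Theta(q))$, fixing $0$, where $\Theta(u,t)=(u,\,t+\operatorname{dist}(u,[0,\infty)J))$.
\end{enumerate}
The maps (a) fix the equator. Off the equator they translate $u/(1-|u|)$ by $c$.

Let $\Psi_2,\dots,\Psi_8$ be these seven maps, and let the other $\Psi_i$ be the identity. Extend each by $\Psi_i(\lambda q)=\lambda\Psi_i(q)$ for $q\in\partial A$ and $\lambda\ge1$. Put $f_i=L_i\circ\Psi_i$, acting on the compact space $\X=\R^3\cup\{\infty\}$. Since $L_i$ divides volumes in $A$ by $N$, we can fix $N\ge9$ so that each $f_i$ at least halves the volume of compact subsets of $A$.

We claim that any nonempty closed $C\subset A$ with $F(C)\subset C$ equals $A$. A point of the equator is moved off $J$ by one of the maps (b), and then off the equator by (c). So $C$ contains a point with $|u|<1$. The four vectors in (a) generate a dense subsemigroup of $\R^2$, so the $u$-coordinates of $C$ are dense in the unit disk. Iterating $f_1$ and $f_N$ now gives $\partial A\subset C$. Let $U\subset A$ be an open ball. For each $n$ it meets some $g_w(A)$ with $|w|=n$, and for large $n$ its volume is too great for it to lie inside that set. Hence $U$ meets $g_w(\partial A)\subset C$. This proves the claim.

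For $q\in\R^3$, let $C$ be the set of limits of convergent sequences $q_k\in F^k(\{q\})$. It is closed, lies in $A$, and satisfies $F(C)\subset C$. It is nonempty because $f_N^k(q)$ converges. So $C=A$. Together with the bound on $\nu$, this shows that $A$ is an attractor with basin $\R^3$.

Finally, for each $i$ there is a homeomorphism $\beta_i$ from a closed subarc of $J$ onto $J$ such that
\[
f_i(\lambda\omega,0)=\Big(\frac{1+\lambda}2\,\beta_i(\omega),\ 0\Big)
\]
for $\lambda>1$ and $\omega$ in that subarc. Given any $\theta$, the domains of the maps $\beta_{\theta_n}\circ\cdots\circ\beta_{\theta_1}$ are nested closed arcs, so they have a common point $\omega$. The orbit of $(2\omega,0)$ never enters $A$. Thus no tiling $T_\theta$ covers the basin, and the first alternative of Theorem~\ref{thm:gen}(4) does occur.
\end{example}

\end{document}
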